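\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\rc}{\operatorname{rc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The relaxation complexity of the standard simplex\\ is asymptotically below $1.47 \log_2 d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The relaxation complexity $\rc(X)$ of a set $X \subseteq \Z^d$ is the least number of facets of a polyhedron whose integer points are exactly those of $X$.
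    For the discrete standard simplex $\Delta_d = \{\zero, \unit_1, \dots, \unit_d\}$, Averkov, Keil, and Weltge (2026) proved $\rc(\Delta_d) \le (3.79 + o(1)) \log_2 d$.
    We lower the factor to $1.47$ by an explicit construction based on cyclic polytopes.
    We also raise the lower bound of Averkov and Schymura (2022), for all finite $d$-dimensional sets, to $\log_2 d + \Omega(\log d / \log\log d)$.
\end{abstract}

\section{Introduction}

A \emph{relaxation} of a set $X \subseteq \Z^d$ is a polyhedron $P \subseteq \R^d$ with $P \cap \Z^d = X$, and the \emph{relaxation complexity} $\rc(X)$ is the least number of facets that a relaxation of $X$ can have.
Kaibel and Weltge~\cite{KW} introduced this quantity to measure the size of integer programming formulations that use no additional variables.

Already the discrete standard simplex $\Delta_d = \{\zero, \unit_1, \dots, \unit_d\}$ is a difficult case.
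Its rational relaxations are bounded and therefore have at least $d+1$ facets.
Aprile, Averkov, Di Summa, and Hojny~\cite{AADH} discovered that irrational coefficients help, and obtained $\rc(\Delta_d) = O(d/\sqrt{\log d})$.
In the other direction, Averkov and Schymura~\cite{AS} proved $\rc(X) > \log d - \log\log d$ for every finite set $X$ of dimension $d \ge 4$.
Here and below, logarithms are to base $2$.

The order of growth was recently settled by Averkov, Keil, and Weltge~\cite{AKW}, who showed that $\rc(\Delta_d) = \Theta(\log d)$.
By iterating free joins, they bounded the \emph{asymptotic factor}
\[
    c := \limsup_{d \to \infty} \frac{\rc(\Delta_d)}{\log d}
\]
by $6/\log 3 \approx 3.79$, and they left its exact value as an open question.

In this paper, we shrink the range for $c$ from $[1, 3.79]$ to $[1, 1.47)$.

\begin{theorem}
    \label{thmUpper}
    We have $c \le 6.35/\log 20 < 1.47$.
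    In particular, $\rc(\Delta_d) \le 1.47 \log d$ for all sufficiently large $d$.
\end{theorem}

Our second result shows that $\rc(\Delta_d) - \log d$ tends to infinity.

\begin{theorem}
    \label{thmLower}
    If $d$ is sufficiently large, then every finite $d$-dimensional set $X \subseteq \Z^d$ satisfies
    \[
        \rc(X) \ge \log d + \frac{\log d}{4 \log\log d}.
    \]
\end{theorem}

We do not determine $c$, and Theorem~\ref{thmLower} does not rule out $c = 1$.
However, both proofs point to the number $1/\log \varphi \approx 1.4404$, where $\varphi = (1+\sqrt{5})/2$.
Our construction cannot go below this value, and it is a valid lower bound for a restricted class of relaxations; see Section~\ref{secRemarks}.

\section{Construction}

Let $\Omega$ be a finite set.
A \emph{weighting} of $\Omega$ is a vector $\lambda \in \Z^\Omega$ whose entries sum to $1$.
For a real or vector-valued function $f$ on $\Omega$, we write $\lambda(f) = \sum_{\omega \in \Omega} \lambda_\omega f(\omega)$.
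Dropping one coordinate identifies the weightings with $\Z^{|\Omega|-1}$ and the unit vectors with $\Delta_{|\Omega|-1}$.
Hence, to prove $\rc(\Delta_{|\Omega|-1}) \le m$, it suffices to find $m$ non-negative functions $f$ on $\Omega$ such that every weighting with $\lambda(f) \ge 0$ for all of them is a unit vector.

Our set $\Omega$ consists of words, and we show, one position after the other, that all words in the support of $\lambda$ have the same letter.
Each position has its own block of inequalities.
As in~\cite{AADH,AKW}, a tight inequality with rationally independent coefficients forces many variables to vanish, so that the tight inequalities of a block identify the letter.
We use the slack of the other inequalities of the block to store information about the following letters.

The tight sets come from the facets of a cyclic polytope, as described by Gale's evenness condition~\cite{Gale}.
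We write $[L] = \{1,\dots,L\}$.

\begin{lemma}
    \label{lemBlock}
    Let $k, s$ be positive integers and $L = 2k+s$.
    There are a matrix $W \in \Z^{2k \times L}$ and a family of at least $\binom{k+s}{k}/L^2$ subsets of $[L]$ of size $2k$ such that, for each set $A$ in the family,
    \begin{enumerate}[label=(\alph*), itemsep=0pt]
        \item the row space of $W$ contains a non-negative vector with support $[L] \setminus A$,
        \item the kernel of $W$ contains a rational vector with support $A$, and
        \item the first $2k-1$ rows of $W$, restricted to the columns in $A$, are linearly independent.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Exactly $\binom{k+s}{k}$ subsets of $[L]$ are unions of $k$ disjoint pairs $\{j,j+1\}$.
    Their element sums lie in $[L^2]$.
    Let $S$ be a most frequent sum, and keep the sets with this sum.
    Let the $j$-th column of $W$ be
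    \[
        (1, j, \dots, j^{2k-2}, \, j^{2k} - S j^{2k-1}).
    \]
    For a set $A$ in the family, put $p(t) = \prod_{j \in A} (t-j)$.
    The row space of $W$ is spanned by the values on $[L]$ of $p$ and of the polynomials of degree at most $2k-2$.
    Since $(t-j)(t-j-1) \ge 0$ for integers $t$, the values of $p$ give~(a).
    By Lagrange interpolation, $\sum_{j \in A} f(j)/p'(j) = 0$ for all polynomials $f$ of degree at most $2k-2$, and the same trivially holds for $f = p$.
    So the entries $1/p'(j)$ for $j \in A$ give~(b).
    Finally, the submatrix in~(c) is a Vandermonde matrix.
\end{proof}

Next, we describe how letters are stored.
We call a map $u : [M]^2 \to \Z^n$ a \emph{code} if it has the following property.
Whenever $a \in [M]$ and $(z,z')$ is a random element of $[M]^2$ such that
\begin{itemize}[itemsep=0pt]
    \item $\E\, u(z,z') \in \Z^n$, and
    \item $\E\, u(a,z)$ is an affine combination of $u(a,1), \dots, u(a,M)$ with integer coefficients,
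\end{itemize}
then $z$ is almost surely constant.
For example, let $M = 2^n$ and let $u(a,a')$ be the $a$-th point of $\{0,1\}^n$.
Using the second argument, we can store more than one bit per coordinate.

\begin{lemma}
    \label{lemCode}
    For every positive multiple $q$ of $5$, there is a code $u : [M]^2 \to \Z^{4q}$ with $20^q/(q+1) \le M \le 20^q$.
\end{lemma}
\begin{proof}
    Let $O = \{\pm\unit_1, \pm\unit_2, \pm\unit_3\}$ and $\one = (1,1,1)$, and consider the $20$ points
    \[
        Y = \bigl(O \times \{-1\}\bigr) \cup \bigl(\{0,1\}^3 \times \{0\}\bigr) \cup \bigl((O + \one) \times \{1\}\bigr) \subseteq \Z^4.
    \]
    We divide $Y$ into ten \emph{parts}, namely the two octahedra and eight singletons, and make two observations.

    First, a random point $(x,h) \in Y$ with integer expectation $(\bar x, \bar h)$ almost surely lies in one fixed part.
    This is clear if $\bar h = \pm 1$.
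    If $\bar h = 0$, let $e \in \{-1,1\}^3$ be the sign vector of $\bar x - \frac12 \one$.
    The affine function $e^\top (x - \frac{1+h}{2} \one)$ is at least $3/2$ at $(\bar x, 0)$.
    On $Y$, it is at most $3/2$, with equality at only one point.
    Hence $(x,h)$ almost surely equals this point.

    Second, a random point of a fixed part is almost surely constant if its expectation is an integer affine combination of the points of that part.
    Indeed, the affine map $x \mapsto \frac12 \one + \sum_i x_i (\unit_i - \frac12 \one)$ sends $O$ injectively into $\{0,1\}^3$, and a random $0/1$-vector with integer expectation is almost surely constant.

    Now consider all Cartesian products of $q$ parts in which exactly $3q/5$ factors are octahedra.
    Let $M_1$ be their number.
    Each of them has $M_2 = 6^{3q/5}$ points, and
    \[
        M := M_1 M_2 = \binom{q}{3q/5} \, 12^{3q/5} \, 8^{2q/5}
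    \]
    is the largest term in the binomial expansion of $(12+8)^q$.
    This gives the bounds on $M$.
    Identify $[M]$ with $[M_1] \times [M_2]$, and let $u((i,j),(i',j'))$ be the $j'$-th point of the $i$-th product.
    Let $a, z, z'$ be as in the definition of a code.
    The first observation, applied to each of the $q$ factors of $u(z,z')$, shows that the first component of $z$ is almost surely constant.
    The second observation, applied to each factor of $u(a,z)$, shows the same for the second component.
\end{proof}

To read the stored information, we need to turn the signed combination $\lambda$ into a convex one.
The next lemma does so with a single inequality per position, regardless of how many facets the convex hull in question has.

Fix $M$ and $N$.
A \emph{word} is a sequence $\omega = (\omega_b)_{b \in \Z}$ of letters from $[M]$ with $\omega_b = 1$ for $b \notin [N]$.
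We write $\omega[b] = (\omega_{b-2}, \dots, \omega_{b+2})$.
For $r \in \{0,1,2\}$ and $z \in [M]^5$, let $n_{r,z}$ be the number of $b \in [N]$ with $b \equiv r \pmod 3$ and $\omega[b] = z$.
By the pigeonhole principle, there is a set $\Omega$ of words that agree in all the numbers $n_{r,z}$ and that satisfies
\begin{equation}
    \label{eqOmega}
    |\Omega| \ge M^N / (N+1)^{3M^5}.
\end{equation}
Given $v : [M]^5 \to \Q^D$, we define $v_b(\omega) = v(\omega[b])$ for $\omega \in \Omega$.

\begin{lemma}
    \label{lemConvex}
    For every $v : [M]^5 \to \Q^D$ and every $\Gamma > 0$, there are $N$ non-negative functions $g$ on $\Omega$ with the following property.
    Let $\lambda$ be a weighting with $\lambda(g) \ge 0$ for all these functions and with $\|\lambda(v_{b'})\| \le \Gamma$ for all $b' \in [N]$.
    If $b \in [N]$ and the words in $\supp \lambda$ agree in all positions before $b$, then $\lambda(v_b) \in \conv v([M]^5)$.
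\end{lemma}
\begin{proof}
    Append a coordinate that is constantly $1$ to $v$, and replace $\Gamma$ by $\Gamma + 1$.
    It then suffices to show that $\lambda(v_b)$ lies in the polyhedral cone $K$ generated by $v([M]^5)$.
    Only finitely many integer combinations of the rational vectors $v(z)$ have norm at most $\Gamma$.
    Hence, there is an $\eta > 0$ such that each of them either lies in $K$ or has distance at least $\eta$ from $K$.
    Choose $\delta \in (0,1)$ with $\Gamma \delta/(1-\delta) < \eta$.

    There are $N$ triples $(r,z,i)$ with $1 \le i \le n_{r,z}$.
    For each of them, set $g_{r,z,i}(\omega) = \delta^{\beta}$, where $\beta$ is the $i$-th smallest position in $[N]$ with $\beta \equiv r \pmod 3$ and $\omega[\beta] = z$.

    Let $\lambda$ and $b$ be as in the statement, and let $r$ be the residue of $b$ modulo $3$.
    For $b' \le b-3$, the tuple $\omega[b']$ is the same for all $\omega \in \supp \lambda$.
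    Therefore, the set $I$ of pairs $(z,i)$ for which the position $\beta$ of $(r,z,i)$ is at least $b$ is also the same for all $\omega \in \supp \lambda$.
    These words thus satisfy
    \[
        \sum_{(z,i) \in I} g_{r,z,i}(\omega) \, v(z) = \sum_{\substack{b \le b' \le N \\ b' \equiv r \ (\mathrm{mod}\ 3)}} \delta^{b'} v_{b'}(\omega).
    \]
    Multiply by $\delta^{-b} \lambda_\omega$ and sum over $\omega$.
    The left-hand side becomes a point of $K$, and the right-hand side becomes a point within distance $\Gamma \delta/(1-\delta) < \eta$ of $\lambda(v_b)$.
    Hence $\lambda(v_b) \in K$.
\end{proof}

We now put the three ingredients together.

\begin{lemma}
    \label{lemMain}
    Let $u : [M]^2 \to \Z^n$ be a code with $M \ge 2$, and let $k,s$ be positive integers with $2k > n$ and $\binom{k+s}{k} \ge M (2k+s)^2$.
    Then $c \le (2k+s+3)/\log M$.
\end{lemma}
\begin{proof}
    Let $L = 2k+s$.
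    Take $W$ and distinct sets $A_1, \dots, A_M$ from Lemma~\ref{lemBlock}, and let $w_a$ and $\sigma_a$ be the vectors that parts~(a) and~(b) provide for $A_a$.
    Let $W'$ consist of the first $n$ rows of $W$.
    By part~(c), for all $a,a',a'' \in [M]$ there is a rational vector that vanishes outside $A_a$ and is mapped to $u(a',a'')$ by $W'$.
    Add to it a large integer multiple of the characteristic vector of $A_a$, using the same multiple throughout.
    We obtain vectors $x(a,a',a'') \in \Q^L$ that vanish outside $A_a$ and satisfy
    \begin{equation}
        \label{eqStore}
        W' x(a,a',a'') = h_a + u(a',a'')
        \quad \text{and} \quad
        x(a,a',a'') + \varepsilon \sigma_a \ge \zero \ \text{ for all } \varepsilon \in [0,1],
    \end{equation}
    where $h_a$ depends only on $a$.

    Fix $N$, and let $\Omega$ be as above.
    Choose numbers $\varepsilon_\omega \in [0,1]$ for $\omega \in \Omega$ that, together with $1$, are linearly independent over $\Q$, and define
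    \[
        x^b(\omega) = x(\omega_b, \omega_{b+1}, \omega_{b+2}) + \varepsilon_\omega \sigma_{\omega_b}.
    \]
    We use the following non-negative functions on $\Omega$:
    \begin{enumerate}[label=(\roman*), itemsep=0pt]
        \item for each $b \in \{-1, 0, \dots, N\}$, the $L$ coordinates of $x^b(\omega)$, as well as $\omega_b$ and $\omega_b^2$;
        \item the function $\max f - f$, where $f$ is the sum of all functions in~(i);
        \item the $N$ functions of Lemma~\ref{lemConvex} for the map $v$ that sends $z = (z_{-2}, \dots, z_2)$ to
        \[
            \bigl( W x(z_{-2}, z_{-1}, z_0), \ W x(z_{-1}, z_0, z_1), \ W x(z_0, z_1, z_2), \ z_{-2}, \ z_{-2}^2, \ z_{-1}, \ z_{-1}^2 \bigr).
        \]
    \end{enumerate}
    It remains to specify $\Gamma$ in~(iii).
    The inequalities given by~(i) and~(ii) confine the value of $\lambda$ on each function in~(i) to $[0, \max f]$.
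    Since $W \sigma_a = \zero$, each $v_b$ with $b \in [N]$ is a linear image of the functions in~(i).
    Hence, these inequalities imply a bound on all $\|\lambda(v_b)\|$, which we take as $\Gamma$.

    Let $\lambda$ be a weighting that is non-negative on all the functions above.
    Suppose that $b \in [N]$ and that the words in $\supp \lambda$ agree in all positions before $b$, as they do for $b = 1$.
    We show that they also agree in position $b$.
    By Lemma~\ref{lemConvex}, there is a random $z \in [M]^5$ with $\E\, v(z) = \lambda(v_b)$.
    Let $\alpha'$ and $\alpha$ be the common letters in positions $b-2$ and $b-1$.
    The last four coordinates of $v$ show that $z_{-2}$ and $z_{-1}$ have variance zero and almost surely equal $\alpha'$ and $\alpha$, respectively.
    By~\eqref{eqStore}, the first two components of $v$ now yield
    \[
        \E\, u(\alpha, z_0) = \sum_{\omega} \lambda_\omega \, u(\alpha, \omega_b)
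        \quad \text{and} \quad
        \E\, u(z_0, z_1) = \sum_{\omega} \lambda_\omega \, u(\omega_b, \omega_{b+1}) \in \Z^n.
    \]
    As $u$ is a code, $z_0$ almost surely equals some fixed letter $a$.

    The third component of $v$ gives $W \lambda(x^b) = \E\, W x(a, z_1, z_2)$.
    Since $w_a$ lies in the row space of $W$ and vanishes on $A_a$, we get $w_a^\top \lambda(x^b) = 0$.
    Together with $\lambda(x^b) \ge \zero$, this shows that the $j$-th coordinate of $\lambda(x^b)$ is zero for every $j \notin A_a$.
    That coordinate is a rational number plus $\sum_\omega \lambda_\omega (\sigma_{\omega_b})_j \, \varepsilon_\omega$.
    By linear independence, $\lambda_\omega (\sigma_{\omega_b})_j = 0$ for all $\omega$.
    Thus, every $\omega \in \supp \lambda$ satisfies $A_{\omega_b} \subseteq A_a$.
    These two sets have the same size, so $\omega_b = a$.

    By induction, $\supp \lambda$ is a single word, that is, $\lambda$ is a unit vector.
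    Counting the functions, we obtain
    \[
        \rc(\Delta_{|\Omega|-1}) \le (N+2)(L+2) + 1 + N = (L+3) N + 2L + 5.
    \]
    By~\eqref{eqOmega}, we have $|\Omega| \ge d+1$ for some $N = (1+o(1)) \log d / \log M$ as $d \to \infty$.
    The lemma follows because $\rc(\Delta_d)$ is non-decreasing in $d$, as one sees by intersecting a relaxation with a coordinate hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmUpper}]
    Let $q$ be a multiple of $20$, take the code from Lemma~\ref{lemCode}, and set $k = 2q+1$ and $s = 2.35\, q$.
    By Stirling's formula, as $q \to \infty$,
    \[
        \frac1q \log \binom{k+s}{k} \to 2 \log \frac{4.35}{2} + 2.35 \log \frac{4.35}{2.35} > 4.329,
        \quad \text{while} \quad
        \frac1q \log M \to \log 20 < 4.322.
    \]
    So Lemma~\ref{lemMain} applies for large $q$ and gives $c \le (6.35\, q + 5)/\log M$.
    The right-hand side tends to $6.35/\log 20 = 1.4692\ldots$.
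\end{proof}

\section{Lower bound}

Let $X \subseteq \Z^d$ be finite and $d$-dimensional, and let $P = \{x \in \R^d : Ux \le r\}$ be a relaxation of $X$ given by $m$ inequalities.
As $X$ is finite, $U$ is injective on $\Z^d$.
Fix a set $X_0 \subseteq X$ of $d+1$ affinely independent points.
For $x \in X_0$, let $B(x) \subseteq [m]$ index the inequalities that are tight at $x$.
Averkov and Schymura~\cite{AS} bound $d$ by a pigeonhole argument on the sets $B(x)$.
We refine their argument by exhibiting structure inside these sets.

We use the standard fact that the closure of a subgroup $G$ of $\R^m$ contains a largest linear subspace $V$, and that $V$ is open in this closure~\cite[Ch.~VII, \S 1]{Bourbaki}.
In particular, $G \cap V$ is dense in $V$, and $G$ is discrete if $V = \{\zero\}$.
For $Z \subseteq [m]$, let $V_Z$ be this subspace for the group
\[
    G_Z = \{y \in U\Z^d : y_j = 0 \text{ for all } j \in Z\}.
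\]
Clearly, $V_Z$ shrinks as $Z$ grows.
We call $Z$ \emph{rigid} if $V_Z = \{\zero\}$.
A \emph{positive circuit} of $V_Z$ is a set $C \subseteq [m]$ with $|C| \ge 2$ such that the coordinate functionals $y_j$, $j \in C$, are minimally linearly dependent on $V_Z$ and their dependence has positive coefficients.
Note that $C \cap Z = \emptyset$.

\begin{lemma}
    \label{lemGroups}
    Let $Z, Z' \subseteq [m]$.
    \begin{enumerate}[label=(\alph*), itemsep=0pt]
        \item If $Z$ is rigid, then $Z \subseteq B(x)$ holds for at most $m+1$ points $x \in X_0$.
        \item If all vectors in $V_Z$ vanish on $Z'$, then $V_{Z \cup Z'} = V_Z$.
        \item If $Z \subseteq B(x)$ is not rigid, then $B(x)$ contains a positive circuit of $V_Z$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    For~(a), subtract one of these points from the others and apply $U$.
    The resulting elements of $G_Z$ are linearly independent over $\Z$, and a discrete subgroup of $\R^m$ has rank at most $m$.
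    For~(b), note that $G_{Z \cup Z'}$ contains $G_Z \cap V_Z$, which is dense in $V_Z$.

    For~(c), let $B'$ be the set of those $j \in B(x)$ for which $y_j$ is not identically zero on $V_Z$.
    Suppose that some vector in $V_Z$ is positive on $B'$, which includes the case $B' = \emptyset$.
    Then $\{y \in V_Z : r - Ux + y \ge \zero\}$ has non-empty interior in $V_Z \ne \{\zero\}$ and hence contains infinitely many points of $U\Z^d$.
    This contradicts the finiteness of $X$.
    By Gordan's theorem, the functionals $y_j$, $j \in B'$, therefore have a non-trivial non-negative dependence on $V_Z$.
    A minimal support of such a dependence is a positive circuit.
\end{proof}

A \emph{chain} of length $t$ is a sequence $(C_1, \dots, C_t)$ such that, with $Z_i = C_1 \cup \dots \cup C_i$, each $C_i$ is a positive circuit of $V_{Z_{i-1}}$ and $Z_t$ is rigid.
Its \emph{pivot sequence} is $(\min C_1, \dots, \min C_t)$.
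By Lemma~\ref{lemGroups}(c), every $B(x)$ contains a chain.
We count long and short chains in different ways.

\begin{lemma}
    \label{lemLong}
    For at most $(m+1) 2^{m-t}$ points $x \in X_0$, the set $B(x)$ contains a chain of length at least $t$.
\end{lemma}
\begin{proof}
    Delete an arbitrary element from each circuit of a chain, and let $J_i$ be what remains of $Z_i$.
    We claim that $V_{J_i} = V_{Z_i}$.
    By induction, $V_{J_i} \subseteq V_{J_{i-1}} = V_{Z_{i-1}}$.
    So the vectors in $V_{J_i}$ vanish on $Z_{i-1}$ and, because they vanish on all but one element of $C_i$, also on $C_i$.
    Lemma~\ref{lemGroups}(b) gives the claim.
    Hence, each set $B(x)$ in question has at least $2^t$ rigid subsets.
    There are at most $2^m$ rigid sets, and the lemma follows from Lemma~\ref{lemGroups}(a).
\end{proof}

The next proof adapts the idea of optimizing in two opposite directions, known from proofs of the upper bound theorem~\cite{McMullen,Seidel}, and combines it with random sampling of constraints in the spirit of~\cite{Clarkson}.

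\begin{lemma}
    \label{lemShort}
    At most $\varphi^m$ chains have a given pivot sequence $(j_1, \dots, j_t)$.
\end{lemma}
\begin{proof}
    Let $\gamma \in \R^m$.
    For a chain with this pivot sequence, set $y^0 = \gamma$, and obtain $y^i$ from $y^{i-1}$ by adding a vector of $V_{Z_{i-1}}$ such that $y^i$ vanishes on $C_i \setminus \{j_i\}$.
    This is possible because the corresponding functionals are linearly independent on $V_{Z_{i-1}}$.
    We choose the added vector as a linear function of the entries of $y^{i-1}$ on $C_i$, by a rule that depends only on $C_1, \dots, C_i$.
    Then $y^i - \gamma$ is a linear function of the entries of $\gamma$ on $Z_i$, and $y := y^t$ vanishes on $J := Z_t \setminus \{j_1, \dots, j_t\}$.

    Consider a second chain, with data $C_i'$, $J'$, and $y'$.
    Let $i$ be the first index with $C_i \ne C_i'$, and put $j = j_i$.
    Let $w, w' \in \R^m$ be the non-negative vectors orthogonal to $V_{Z_{i-1}}$ with supports $C_i$ and $C_i'$ and with $w_j = w'_j = 1$.
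    Since $w - w'$ is non-zero and vanishes on $Z_{i-1}$, the number $(w - w')^\top y^{i-1}$ is a non-zero linear function of $\gamma$.
    Fix $\gamma$ such that it is non-zero for all pairs of chains.

    We claim that $y$ and $y'$ are not both non-negative on $J \cup J'$.
    Both vectors lie in $y^{i-1} + V_{Z_{i-1}}$, so otherwise
    \[
        y_j = w^\top y = w^\top y' \ge y'_j = (w')^\top y' = (w')^\top y \ge y_j.
    \]
    This gives $w^\top y^{i-1} = (w')^\top y^{i-1}$, contrary to the choice of $\gamma$.
    The same argument applies to $-y$ and $-y'$.

    Now let $R \subseteq [m]$ contain each element independently with probability $p = 1/\varphi$, and note that $1 - p = p^2$.
    For each chain, let $E^\pm$ be the event that $J \subseteq R$ and $\pm y$ is non-negative on $R$.
    By the claim, the events $E^+$ of different chains are disjoint, and so are the events $E^-$.
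    Since $J$ and $\supp y$ are disjoint,
    \[
        \Pr(E^+) \Pr(E^-) = p^{2|J|} (1-p)^{|\supp y|} \ge p^{2m}.
    \]
    Thus $\Pr(E^+) + \Pr(E^-) \ge 2 p^m$ for every chain, while the sum over all chains is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLower}]
    Every $B(x)$ contains a rigid set, so Lemma~\ref{lemGroups}(a) gives $d + 1 \le (m+1) 2^m$.
    In particular, $m$ is large if $d$ is.
    Let $t = \lfloor 0.3\, m/\log m \rfloor$.
    There are at most $m^t \le 2^{0.3 m}$ pivot sequences of length less than $t$.
    Lemmas~\ref{lemGroups}(a), \ref{lemLong}, and~\ref{lemShort}, together with $\log \varphi < 0.695$, yield
    \[
        d + 1 \le (m+1) \bigl( 2^{0.995 m} + 2^{m-t} \bigr) \le 2^{m - m/(4 \log m)}
    \]
    for large $m$.
    Hence $m \ge \log d + m/(4 \log m)$.
    In particular $m \ge \log d$, and the theorem follows because $m/\log m$ is increasing for $m \ge 3$.
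\end{proof}

\section{Remarks}
\label{secRemarks}

\subsection{Asymptotic factor}

Since $\binom{k+s}{k} \le \varphi^{2k+s}$, Lemma~\ref{lemMain} cannot give a bound below $1/\log \varphi \approx 1.4404$, whichever code is used.
Theorem~\ref{thmUpper} is within about two percent of this limit.

The same number arises from below.
Consider relaxations with $m$ facets in which the chains for the points of $X_0$ can be chosen with only $2^{o(m)}$ different pivot sequences.
This holds, for example, if all these chains have length $o(m/\log m)$.
Lemmas~\ref{lemGroups}(a) and~\ref{lemShort} then give $d \le \varphi^{m + o(m)}$, that is,
\[
    m \ge \Bigl( \frac{1}{\log \varphi} - o(1) \Bigr) \log d.
\]
We do not know whether the restriction on the pivot sequences can be removed, nor whether $c = 1/\log \varphi$.

\subsection{Size of codes}

If a code $u : [M]^2 \to \Z^n$ ignores its second argument, then its $M$ values are pairwise distinct modulo $2$, since otherwise two of them would have an integer midpoint.
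This is the parity argument behind Doignon's theorem~\cite{Doignon}, and it gives $M \le 2^n$.
In Lemma~\ref{lemMain}, we then have $\log M \le 2k$ and $\log M \le k+s$, so that $(2k+s)/\log M \ge 3/2$.
The cube $\{0,1\}^n$ attains the factor $3/2$ in the limit, and the set $Y$ from Lemma~\ref{lemCode} is what takes us below it.

The codes of Lemma~\ref{lemCode} satisfy $(\log M)/n \to (\log 20)/4 \approx 1.08$.
Arbitrarily large codes with $(\log M)/n \ge 1.256$ would allow us to choose $k/(2k+s) \to (5 - \sqrt{5})/10$ in Lemma~\ref{lemMain}, and this would give $c \le 1/\log \varphi$.
We leave open whether such codes exist.

\end{document}
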